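\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{observation*}{Observation}

\newcommand{\alg}{\mathsf{ALG}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\ind}[1]{\mathbf{1}\left[#1\right]}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\rank}{\operatorname{rank}}

\title{Cube Roots Suffice:\\
Tight Order-Competitive Ratios for Online Cost Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the minimization version of the prophet problem, a buyer must accept one of a sequence of independent random costs in $[1,b]$. The best competitive ratio is $\Theta(\sqrt b)$ (Li and Wu, 2026). This is also the best known guarantee for the order-competitive ratio of Ezra, Feldman, Gravin, and Tang (SODA 2023), whose benchmark is the best online algorithm that knows the arrival order. Ezra and Garbuz (WINE 2023) asked whether this benchmark allows asymptotically better guarantees than the prophet does, and found that it does not in three maximization settings.

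We show that for minimization it does, and we determine the optimal ratios. For deterministic algorithms, the ratio is exactly the root $\rho\sim(b/4)^{1/3}$ of $\rho(\rho-1)(\sqrt\rho+\sqrt{\rho+1})^2=b-1$. For randomized algorithms, it is $(1+o(1))\,(b/(4\ln b))^{1/3}$. We also give a deterministic $((4b)^{1/3}+1)$ order-competitive algorithm for buying a basis of any matroid, with arbitrarily correlated costs. In that generality, no randomized algorithm does better by more than a constant factor.
\end{abstract}

\section{Introduction}

An online algorithm for a stochastic problem may lack two kinds of information: the outcomes of future random events, and the order in which they will be presented. Competitive analysis charges the algorithm for both at once.

Take the prophet problem, in which boxes with independent values from known distributions are opened one at a time, and a single box may be taken on the spot. If the values are rewards, half of the expected maximum is attainable~\cite{KS78}. If they are costs and one box must be bought, the ratio to the expected minimum is unbounded~\cite{EHLM17}. Li and Wu~\cite{LW26} therefore considered costs in $[1,b]$, and proved that the optimal competitive ratio lies between $\sqrt b/2$ and $2\sqrt b$.

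Their lower bound needs only two boxes. The first costs $\sqrt b$. The second costs $b$ with probability $1/\sqrt b$, and $1$ otherwise. The prophet pays at most $2$ in expectation, while every online algorithm pays at least $\sqrt b$, whether or not it knows the order. So the example says nothing about how much knowledge of the order is worth.

Ezra et al.~\cite{EFGT23} isolated this quantity through the \emph{order-competitive ratio}, which compares an algorithm that does not know the order with the best online algorithm that does. For rewards, they showed that the optimal deterministic guarantee rises from $1/2$ to about $0.618$. Ezra and Garbuz~\cite{EG23} then asked whether the change of benchmark can improve guarantees asymptotically. They studied multi-unit, downward-closed, and general constraints, and in each case the known asymptotic impossibility against the prophet persisted. To our knowledge, all gains found so far are by constant factors, and the question has not been answered for minimization.

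\subsection{Our Contributions}

We show that in cost minimization the online benchmark lowers the exponent of $b$ from $1/2$ to $1/3$. Ratios below are at least $1$, and smaller is better. Our main result determines the randomized ratio, including its leading constant. Its counterpart for rewards has been bounded between $0.732$ and $0.8293$~\cite{CST24}.

\begin{theorem}\label{thm:rand}
For buying one box with independent costs in $[1,b]$, the optimal order-competitive ratio of randomized algorithms is
\[
(1+o(1))\left(\frac{b}{4\ln b}\right)^{1/3}\qquad\text{as } b\to\infty .
\]
\end{theorem}

For deterministic algorithms we find the exact ratio for every $b$. It shows that randomization is worth a factor of $(1+o(1))(\ln b)^{1/3}$.

\begin{theorem}\label{thm:det}
In the same setting, for every $b>1$, the optimal order-competitive ratio of deterministic algorithms is the unique $\rho>1$ with
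\begin{equation}\label{eq:rho}
\rho(\rho-1)\left(\sqrt\rho+\sqrt{\rho+1}\right)^2=b-1 .
\end{equation}
In particular, $\rho=(1+o(1))(b/4)^{1/3}$ as $b\to\infty$.
\end{theorem}

The exponent $1/3$ extends well beyond a single purchase and independent costs.

\begin{theorem}\label{thm:matroid}
For buying a basis of any matroid, with any known joint distribution of costs in $[1,b]$, there is a deterministic $((4b)^{1/3}+1)$ order-competitive algorithm.
\end{theorem}

\paragraph{Our Techniques.}
The main risk for a buyer is to reject everything and then be forced to pay $b$. The prophet avoids this by buying a backup exactly when one is needed. An online benchmark cannot be so economical.

\begin{observation*}
If we are forced into a purchase that an online benchmark avoids, then the benchmark has bought an offer that we rejected. It paid for this offer before seeing the remaining costs, and so it also pays in the outcomes where the offer was unnecessary.
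\end{observation*}

Consequently, it is safe to reject an offer if the expected damage from doing so is at most the desired ratio times its cost. For matroids, this gives a price proportional to the probability that the element will be needed (Section~\ref{sec:matroid}). For the exact deterministic ratio, we use the targeted value algorithms of Chen, Sun, and Tang~\cite{CST24}, and prove a multiplicative guarantee for the case of an unattainable target (Section~\ref{sec:det}).

The logarithmic gain of Theorem~\ref{thm:rand} takes a further idea. When the benchmark lets the last offer below some level pass, it commits to paying more than that level. We use this committed cost as a budget for accepting the offer with a small probability. Each of $\Theta(\log b)$ cost scales has its own budget, and the acceptance probabilities add up across the scales. The key step is Lemma~\ref{lem:key}, which turns this accumulation into a sharp bound on the probability of a forced purchase.

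\paragraph{Hardness Results.}
Section~\ref{sec:hard} proves the lower bounds of Theorems~\ref{thm:rand} and~\ref{thm:det}. It also shows that Theorem~\ref{thm:matroid} is optimal up to a constant factor, even among randomized algorithms. One intermediate case remains open. For randomized algorithms on general matroids with \emph{independent} costs, our upper and lower bounds differ by a factor of $\Theta((\log b)^{1/3})$.

\subsection{Related Works}

For rewards, Sun, Tang, and Wang~\cite{STW25} obtained an order-competitive ratio of $0.5+\Omega(1)$ for online stochastic matching. Papadimitriou et al.~\cite{PPSW21} studied the approximability of the online optimum when the order is known. Abdallah and Wajc~\cite{AW26} considered algorithms that do not know the correlations among pairwise independent rewards. There, too, the online benchmark is as hard to approximate as the prophet.

Work on minimization has used the prophet benchmark, mostly with identically distributed costs. Livanos and Mehta~\cite{LM24} gave distribution-dependent guarantees. For $n$ identically distributed costs in $[1,b]$, the ratio is $b^{(1-1/n)^n}$ up to a logarithmic factor~\cite{LW26}, whose order was determined in~\cite{Exact26}. Azar, Biran, and Fiat~\cite{ABF26} allowed several boxes to be accepted.

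In matroid problems with rewards, prices based on expected marginal quantities are due to Kleinberg and Weinberg~\cite{KW12}. The probability that an element is spanned by a random set is central to the contention resolution schemes of Feldman, Svensson, and Zenklusen~\cite{FSZ16}.

\section{Preliminaries}\label{sec:prelim}

There are $n$ boxes with independent costs in $[1,b]$, whose distributions are known. An adversary fixes the arrival order in advance. We number the boxes in this order and write $X_t$ for the cost of box $t$. When a box arrives, its identity and cost are revealed, and it is irrevocably bought or rejected. Exactly one box must be bought. The matroid model is defined in Section~\ref{sec:matroid}. We write $x^+=\max(x,0)$, and $\E[Z;A]=\E[Z\cdot\ind{A}]$ for an event $A$.

\paragraph{Order-aware algorithms.}
The least expected cost of an online algorithm that knows the order is $\opt=\opt_1$, where
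\[
\opt_t=\E[\min(X_t,\opt_{t+1})],\qquad \opt_{n+1}=b .
\]
We fix a deterministic optimal algorithm, and denote by $\sigma$ the box it buys and by $Y=X_\sigma$ its cost. Thus $\opt=\E[Y]\ge\E[\min_t X_t]\ge1$.

\paragraph{Order-unaware algorithms.}
An order-unaware algorithm knows which boxes have not yet arrived, but not their order. It is \emph{$\Gamma$ order-competitive} if its expected cost satisfies $\alg\le\Gamma\cdot\opt$ for every instance and every order.

\subsection{The cost of waiting}

For a cost level $G$, let
\[
q_t(G)=\Pr[X_i>G\text{ for all } i>t].
\]
This is nondecreasing in $t$, and $q_n(G)=1$. It depends only on the set of remaining boxes, so an order-unaware algorithm can compute it at time $t$.

\begin{lemma}\label{lem:wait}
For every $G$ and $t$,
\[
\Pr[\sigma>t]\cdot q_t(G)\le\Pr[Y>G]
\qquad\text{and}\qquad
\sum_{i=1}^n\Pr[\sigma>i,\ X_i\le G]\cdot q_i(G)\le\Pr[Y>G].
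\]
\end{lemma}
\begin{proof}
The event $\sigma>t$ is determined by $X_1,\dots,X_t$. Hence the first product is the probability that $\sigma>t$ and all later costs exceed $G$, which implies $Y>G$. Likewise, the $i$-th term of the sum is the probability that $\sigma>i$ and $i$ is the last box of cost at most $G$. These events are disjoint, and each implies $Y>G$.
\end{proof}

\section{Deterministic Algorithms: A Warm-up}\label{sec:det}

Let $B=b-1$. In this section we use normalized costs $Z_t=(X_t-1)/B\in[0,1]$, and put $V_t=(\opt_t-1)/B$ and $p=\E[\min_t Z_t]$.

\paragraph{Targeted cost algorithms.}
The following is the targeted value algorithm of~\cite{CST24}, written for costs. Given a target $\gamma\in(0,1]$, set $g_0=\gamma$. When box $t$ arrives, compute
\[
g_t=\max\{z\in[0,1] : \E[\min(Z_t,z)]\le g_{t-1}\},
\]
and buy the box if $Z_t\le g_t$ or $t=n$. The maximum exists and $g_t\ge g_{t-1}$, since the expectation is continuous in $z$ and at most $z$.

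\paragraph{Analysis.}
The first part of the next lemma is from~\cite{CST24}. The second part is the bound that we need when the target is too ambitious.

\begin{lemma}\label{lem:target}
In every order, the expected normalized cost of the algorithm is
\begin{itemize}
\item at most $\gamma$, if $\gamma\ge V_1$;
\item at most $p/\gamma$, if $\gamma<V_1$.
\end{itemize}
\end{lemma}

Before proving the lemma, we derive the upper bound of Theorem~\ref{thm:det} from it.

\begin{theorem}\label{thm:det-upper}
Let $\rho$ solve~\eqref{eq:rho}, and define $\gamma$ by $1+B\gamma=\min\{b,\ \rho(1+Bp)\}$. The algorithm with target $\gamma$ is $\rho$ order-competitive.
\end{theorem}
\begin{proof}
Let $0<q<1/\rho$ and $z=\rho q$. By the Cauchy--Schwarz inequality and~\eqref{eq:rho},
\begin{equation}\label{eq:cs}
\frac{\rho-1}{q}\left(1+\frac{\rho}{1-\rho q}\right)
=\rho(\rho-1)\left(\frac{\rho+1}{z}+\frac{\rho}{1-z}\right)\ge B,
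\end{equation}
with equality at $z=\sqrt{\rho+1}/(\sqrt\rho+\sqrt{\rho+1})$. There are two cases.
\begin{itemize}
\item If $\gamma\ge V_1$, then $\alg\le1+B\gamma\le\rho(1+Bp)\le\rho\cdot\opt$.
\item If $\gamma<V_1$, then $\gamma<1$ and so $1+B\gamma=\rho(1+Bp)$. With $q=p/\gamma$, this reads $B\gamma(1-\rho q)=\rho-1$, and in particular $q<1/\rho$. Now~\eqref{eq:cs} gives $Bq\le\rho-1+\rho B\gamma$, which also holds if $q=0$. Hence $\alg\le1+Bq\le\rho(1+B\gamma)\le\rho\cdot\opt$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Lemma~\ref{lem:target}}

Let $A_{n+1}=1$ and
\[
A_t=\E[Z_t;\,Z_t\le g_t]+\Pr[Z_t>g_t]\cdot A_{t+1}.
\]
The expected normalized cost is at most $A_1$, and $A_t\ge V_t$ by backward induction. Since $V_t=\E[\min(Z_t,V_{t+1})]$, the definition of $g_t$ shows that $g_t\ge V_{t+1}$ if and only if $g_{t-1}\ge V_t$.

\paragraph{Attainable target ($\gamma\ge V_1$).}
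Here $g_n\ge V_{n+1}=1=A_{n+1}$. If $A_{t+1}\le g_t$, then $A_t\le\E[\min(Z_t,g_t)]\le g_{t-1}$. Therefore $A_1\le\gamma$.

\paragraph{Unattainable target ($\gamma<V_1$).}
Here $A_{t+1}\ge V_{t+1}>g_t\ge\gamma$ for every $t$, so
\[
A_t\le A_{t+1}\cdot\E[\min(Z_t/g_t,1)]\le A_{t+1}\cdot\E[\min(Z_t/\gamma,1)].
\]
Multiplying these inequalities and using independence,
\[
A_1\le\E\Big[\prod_t\min(Z_t/\gamma,1)\Big]\le\E\big[\min_t Z_t/\gamma\big]=p/\gamma .
\]
This proves the lemma.\qed

\section{Randomized Algorithms with Accumulated Weights}\label{sec:rand}

From now on, let $L=\ln b$ and $R=(b/(4L))^{1/3}$. We prove the following statement. Since $\delta$ is arbitrary, it gives the upper bound of Theorem~\ref{thm:rand}.

\begin{theorem}\label{thm:rand-upper}
For every fixed $\delta\in(0,1)$, there is a $(1+\delta+o(1))R$ order-competitive randomized algorithm.
\end{theorem}

We assume that $b$ is large. All $o(\cdot)$ terms refer to $b\to\infty$ with $\delta$ fixed, and are uniform over instances and orders. Define
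\[
G_0=RL^3,\qquad G_1=\frac{R^2}{L},\qquad \ell=\ln\frac{G_1}{G_0},\qquad
\theta=\frac LR,\qquad \kappa=R^2L^2 .
\]
Then $3R<G_0<G_1$, $\theta<1$, and $\ell=(1/3+o(1))L$. In particular,
\begin{equation}\label{eq:b}
b=(12+o(1))\,R^3\ell .
\end{equation}
The \emph{weight} of box $t$ at cost $x$ is
\[
w_t(x)=\frac Rx\int_{G_0}^{G_1}\ind{x\le G}\cdot q_t(G)\dd G .
\]
The integral is the expected amount by which the best remaining offer exceeds $x$, counting only levels in $[G_0,G_1]$. So the weight is the acceptance probability that $R$ times this amount can pay for. Let $W_t=\sum_{i\le t}w_i(X_i)$ and $W_0=0$.

\paragraph{The algorithm.}
Draw one number $U$ uniformly from $(0,1)$. Box $t$ is \emph{marked} if at least one of the following holds.
\begin{itemize}
\item \emph{Threshold rule:} $X_t\le\max\{\delta R,\ 3RU^2\}$.
\item \emph{Weight rule:} $W_{t-1}<U\le W_t$.
\item \emph{Safety rule:} $q_t(G_1)\ge\theta$ and $X_t\le\max\{G_1,\ \kappa\, q_t(G_1)\}$.
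\end{itemize}
Buy the first marked box, denoted $\tau$. If no box is marked, buy the last box; we call this event $F$.

The first two rules share $U$ so that they complement each other: the threshold rule is generous when $U$ is large, and the weight rule when $U$ is small. The safety rule affects only lower-order terms. Let $t^*$ be the first $t\ge1$ with $q_t(G_1)\ge\theta$. We use three facts repeatedly.
\begin{enumerate}
\item[(a)] Every unmarked box costs more than $\delta R$.
\item[(b)] Every unmarked box $t\ge t^*$ costs more than $\max\{G_1,\kappa\,q_t(G_1)\}$.
\item[(c)] If $t^*>1$, then with probability less than $\theta$ all boxes $t\ge t^*$ cost more than $G_1$. This event is independent of the earlier costs.
\end{enumerate}

We first bound the cost of the voluntary purchases.

\begin{lemma}\label{lem:marked}
$\E[X_\tau;\ \text{not } F]\le(1+\delta)R+R\cdot\E[Y;\,Y>G_0]+o(R)\cdot\opt$.
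\end{lemma}
\begin{proof}
Purchases under the threshold rule contribute at most $\delta R+\E[3RU^2]=(1+\delta)R$. The weight rule only marks boxes of cost at most $G_1$. Every other purchase therefore falls into one of four cases.

\emph{Weight rule, with $\tau<\sigma$.} Given all costs, the rule marks box $t$ with probability at most $w_t(X_t)$. By Lemma~\ref{lem:wait}, the contribution is at most
\begin{align*}
\sum_t\E[X_t\,w_t(X_t);\,\sigma>t]
&=R\int_{G_0}^{G_1}\sum_t\Pr[\sigma>t,\ X_t\le G]\,q_t(G)\dd G\\
&\le R\int_{G_0}^{G_1}\Pr[Y>G]\dd G\ \le\ R\cdot\E[Y;\,Y>G_0].
\end{align*}

\emph{Safety rule, with $\tau<\sigma$ and $X_\tau\le G_1$.} Here $\sigma>t^*$. By Lemma~\ref{lem:wait} and Markov's inequality, the contribution is at most
\[
G_1\Pr[\sigma>t^*]\le G_1\Pr[Y>G_1]/\theta\le\opt/\theta=o(R)\cdot\opt .
\]

\emph{Either rule, with $\tau\ge\sigma$ and $X_\tau\le G_1$.} If $\tau=\sigma$, we pay $Y$. If $\tau>\sigma$, then $Y>\delta R$ by~(a). The contribution is at most $\opt+G_1\cdot\opt/(\delta R)=o(R)\cdot\opt$.

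\emph{Safety rule, with $X_\tau>G_1$.} Let $D$ be the event that no box before $t^*$ is marked and all boxes from $t^*$ on cost more than $G_1$. The contribution is at most
\[
\kappa\sum_{t\ge t^*}\Pr[\tau=t,\ X_t>G_1]\cdot q_t(G_1)\le\kappa\Pr[D].
\]
Indeed, the $t$-th term of the sum is the probability that $\tau=t$ and $X_t,\dots,X_n>G_1$. These events are disjoint and, by~(b), contained in $D$. On $D$, either $Y>G_1$, or $\sigma<t^*$ and $Y>\delta R$. By~(c),
\[
\kappa\Pr[D]\le\kappa\left(\frac1{G_1}+\frac{\theta}{\delta R}\right)\opt
=(1+1/\delta)L^3\cdot\opt=o(R)\cdot\opt .\qedhere
\]
\end{proof}

The next lemma says that once an offer of moderate cost $c$ has appeared, the expected cost of a forced purchase is at most about $Rc$.

\begin{lemma}\label{lem:key}
Condition on any values of $X_1,\dots,X_t$ with $X_t=c\in(\delta R,G_0]$. Then
\[
b\cdot\Pr[F]\le(1+o(1))\,Rc .
\]
\end{lemma}
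\begin{proof}
All probabilities in this proof are conditional on the given values. Let
\[
u=\min\left\{1,\sqrt{c/(3R)}\right\},\qquad s=2/u,\qquad W=\sum_{i\ge t}w_i(X_i).
\]
Note that $2\le s\le2\sqrt{3/\delta}$. On $F$, the weight rule gives $U>W_n\ge W$, and the threshold rule gives $U<u$. Hence $\Pr[F]\le\E[(u-W)^+]$.

Let $N$ be the event that $w_i(X_i)<1$ for all $i\ge t$, and let $\varepsilon=\Pr[N]$. Outside $N$ we have $(u-W)^+=0$, so we may assume $\varepsilon>0$. The costs remain independent given $N$. For $i\ge t$, define
\[
q_i'(G)=\Pr[X_j>G\text{ for all } j>i\mid N],\qquad
w_i'(x)=R\varepsilon\int_{G_0}^{G_1}\ind{x\le G}\cdot q_i'(G)\,\frac{\mathrm{d}G}{G}.
\]
Since $\varepsilon q_i'(G)\le q_i(G)$, we have $w_i'\le w_i$, and so $W':=\sum_{i\ge t}w_i'(X_i)\le W$.

\emph{The mean of $W'$.} Fix $G\ge G_0$. Since $X_t\le G$, exactly one $i\ge t$ is the last box of cost at most $G$. Thus $\sum_{i\ge t}\Pr[X_i\le G\mid N]\,q_i'(G)=1$, and
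\[
\mu:=\E[W'\mid N]=R\varepsilon\ell .
\]

\emph{The size of its terms.} Suppose $w_i(x)<1$. Splitting the integral defining $w'_i(x)$ at $G=\ell x$ gives
\[
w_i'(x)\le R\varepsilon\ln\ell+\frac{w_i(x)}{\ell}\le\frac{\mu\ln\ell+1}{\ell}.
\]
So, given $N$, the terms of $W'$ are independent and lie in $[0,\eta]$, where $\eta=\min\{1,(\mu\ln\ell+1)/\ell\}$.

\emph{The failure probability.} Let $s'=(1-e^{-s\eta})/\eta$. By convexity, $e^{-sz}\le1-s'z$ on $[0,\eta]$, and hence $\E[e^{-sW'}\mid N]\le e^{-s'\mu}$. Using $y^+\le e^{sy-1}/s$ and $su=2$, we obtain
\begin{equation}\label{eq:laplace}
\Pr[F]\le\varepsilon\cdot\E[(u-W')^+\mid N]\le\frac{e}{sR\ell}\cdot\mu e^{-s'\mu}.
\end{equation}
If $\mu\le\sqrt\ell$, then $\eta=o(1)$ and $s'=(1-o(1))s$, so $\mu e^{-s'\mu}\le1/(es')=(1+o(1))/(es)$. If $\mu>\sqrt\ell$, we use $s'\ge1-e^{-s}>1/2$. Then $\mu e^{-s'\mu}=o(1)$, which is less than $1/(es)$ for large $b$. In both cases,~\eqref{eq:laplace} yields
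\[
\Pr[F]\le\frac{1+o(1)}{s^2R\ell}=(1+o(1))\frac{u^2}{4R\ell}\le(1+o(1))\frac{c}{12R^2\ell}.
\]
The lemma follows from~\eqref{eq:b}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rand-upper}}

A forced purchase costs at most $b$. On $F$ we have $Y>\delta R$ by~(a), and we distinguish two ranges of $Y$. The event that $\sigma=t$ and $\delta R<Y\le G_0$ is determined by $X_1,\dots,X_t$. Applying Lemma~\ref{lem:key} and summing over $t$,
\[
b\cdot\Pr[F,\ Y\le G_0]\le(1+o(1))R\cdot\E[Y;\,\delta R<Y\le G_0].
\]
Now consider $Y>G_0$. Given the costs up to $\sigma$, the probability of $F$ is at most $\theta$ if $\sigma<t^*$, by~(b) and~(c). If $\sigma\ge t^*$, then by~(b) the event $F$ requires that $q_\sigma(G_1)<Y/\kappa$ and that all later costs exceed $G_1$. Its conditional probability is therefore at most $Y/\kappa$. Hence
\[
b\cdot\Pr[F,\ Y>G_0]\le b\left(\frac{\theta}{G_0}+\frac1\kappa\right)\opt=\frac{8R}{L}\cdot\opt .
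\]
Adding these two bounds to Lemma~\ref{lem:marked},
\[
\alg\le(1+\delta)R+(1+o(1))R\cdot\E[Y;\,Y>\delta R]+o(R)\cdot\opt .
\]
Finally, $Y\ge1$ and Markov's inequality give $1\le\E[Y;\,Y\le\delta R]+\opt/(\delta R)$. Using this in the first term, we conclude that $\alg\le(1+\delta+o(1))R\cdot\opt$.\qed

\section{Matroids and Correlated Costs}\label{sec:matroid}

The boxes are now the elements of a known matroid of rank $r$, and the bought elements must form a basis. The costs have an arbitrary known joint distribution on $[1,b]^n$. We again number the elements by arrival, and $\opt$ is the least expected cost of an order-aware online algorithm.

\paragraph{The algorithm.}
Let $g=(4b)^{1/3}$ and $\lambda=g^2/2$, so that $\lambda/g=b/\lambda=g/2$. Let $C=\{t:X_t\le g\}$ be the random set of all \emph{cheap} elements, past and future. We mark elements as they arrive, and write $M_t$ for the set marked by time $t$, with $M_0=\emptyset$. When element $t$ arrives, compute
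\[
p_t=\Pr[\,t\notin\spn(M_{t-1}\cup C)\mid X_1,\dots,X_t\,].
\]
This probability does not depend on the order of the remaining elements.
\begin{itemize}
\item Mark $t$ if $X_t\le\max\{g,\lambda p_t\}$.
\item If $t$ is marked, buy it unless it is spanned by the elements already bought.
\item If $t$ is unmarked, buy it unless it is spanned by the elements already bought together with those still to arrive.
\end{itemize}
The bought set stays independent, and together with the remaining elements it always spans the matroid. So the algorithm ends with a basis.

\subsection{Proof of Theorem~\ref{thm:matroid}}

Let $O$ be the basis bought by any deterministic order-aware algorithm. It suffices to compare with such algorithms, since randomized ones are mixtures of them. Let $H_0$ and $H_1$ be the expected costs of $O\cap C$ and $O\setminus C$. Write $M=M_n$, and note that $C\subseteq M$. Let
\[
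I_t=\ind{t\notin\spn(M_{t-1}\cup C)},\qquad\text{so that}\qquad p_t=\E[I_t\mid X_1,\dots,X_t].
\]
Whether $t$ belongs to $C$, $M$, or $O$ is determined by $X_1,\dots,X_t$. We bound three kinds of purchases.

\paragraph{Cheap elements.}
They cost at most $gr=g|O\cap C|+g|O\setminus C|$, whose expectation is at most $gH_0+H_1$.

\paragraph{Other marked elements.}
Their expected cost is at most
\[
\lambda\E\Big[\sum_{t\in M}p_t\Big]=\lambda\E\Big[\sum_{t\in M}I_t\Big]
=\lambda\E[\rank(M)-\rank(C)]\le\lambda\E|O\setminus C|\le\frac{\lambda}{g}H_1 .
\]
Here we used $\rank(C)\ge|O\cap C|=r-|O\setminus C|$.

\paragraph{Unmarked elements.}
Suppose an unmarked element $t$ is bought. The elements bought earlier span $M_{t-1}$, and the rest of $M$ is still to arrive. Hence $t$ is not spanned by $M$ together with the earlier purchases. The number of unmarked purchases is therefore at most
\[
r-\rank(M)\le|O\setminus\spn(M)|\le\sum_{t\in O\setminus M}I_t .
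\]
An unmarked element is not cheap and has $p_t<X_t/\lambda$. So the expected cost of these purchases is at most
\[
b\E\Big[\sum_{t\in O\setminus M}I_t\Big]=b\E\Big[\sum_{t\in O\setminus M}p_t\Big]\le\frac b\lambda H_1 .
\]

In total, $\alg\le gH_0+(1+\lambda/g+b/\lambda)H_1\le(g+1)(H_0+H_1)$.\qed

\section{Hardness Results}\label{sec:hard}

The first two theorems below complete the proofs of Theorems~\ref{thm:det} and~\ref{thm:rand}. Both instances contain a sequence of deterministic boxes into which one random box is inserted, a construction that Ezra et al.~\cite{EFGT23} introduced for rewards. The third theorem shows that the logarithmic gain from randomization is not available in the setting of Theorem~\ref{thm:matroid}.

\begin{theorem}\label{thm:det-lower}
For buying one box, no deterministic algorithm has an order-competitive ratio below the solution $\rho$ of~\eqref{eq:rho}.
\end{theorem}

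\begin{theorem}\label{thm:rand-lower}
For buying one box, every randomized algorithm has an order-competitive ratio of at least $(1-o(1))(b/(4\ln b))^{1/3}$.
\end{theorem}

\begin{theorem}\label{thm:matroid-lower}
For buying a spanning tree with correlated costs, every randomized algorithm has an order-competitive ratio of at least $\lfloor b^{1/3}\rfloor/12$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:det-lower}}

Let $q$ attain equality in~\eqref{eq:cs}, and let $x=1+(\rho-1)/(1-\rho q)$. Then
\[
1-q+qx=x/\rho\qquad\text{and}\qquad 1-q+qb=\rho x ,
\]
and in particular $1<x<b$. Fix $\eta>0$. The instance consists of
\begin{itemize}
\item a \emph{risky} box, which costs $b$ with probability $q$ and $1$ otherwise;
\item deterministic boxes of costs $x=x_1<x_2<\dots<x_K=b$, with $x_{k+1}\le(1+\eta)x_k$.
\end{itemize}
Present the deterministic boxes in increasing order, followed by the risky box. If the algorithm rejects $x_1,\dots,x_{K-1}$, it pays at least $1-q+qb=\rho x$ in expectation, while $\opt\le x$.

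Otherwise it buys some $x_k$ with $k<K$. It does the same when the risky box is moved to just after $x_k$. In that order,
\[
\opt\le1-q+qx_{k+1}\le(1+\eta)(1-q+qx_k)\le(1+\eta)\,x_k/\rho,
\]
because $(1-q+qy)/y$ decreases in $y$. Letting $\eta\to0$ proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:rand-lower}}

Recall that $L=\ln b$ and $b=4R^3L$. Fix an integer $m\ge1$ and $\eta\in(0,1/3)$, and let $b\to\infty$. Put
\[
v_j=1-\frac{j}{m+1},\qquad c_j=3Rv_j^2,\qquad \varepsilon_j=\frac{3v_j}{2RL}\qquad(0\le j\le m+1).
\]
A box of \emph{type} $(c,\varepsilon)$ costs $b$ with probability $\varepsilon$ and $c$ otherwise. The instance consists of
\begin{itemize}
\item \emph{offers} $A_1,\dots,A_m$, where $A_j$ has type $(c_j,\eta^2)$;
\item \emph{padding boxes} $P_1,\dots,P_m$, where $P_j$ has type $(R/\eta,\ v_j\eta^{2j})$;
\item a \emph{risky box} $Q$ of type $(1,q)$, where $q=3/(2RL\eta^{2m})$;
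\item deterministic boxes of costs $x_k=(1+\eta)^kR/\eta$ for $0\le k\le K$, where $K$ is the least integer with $x_K\ge6R^2$.
\end{itemize}
For large $b$, all costs lie in $[1,b]$, $q<1$, and $K=(1/3+o(1))L/\ln(1+\eta)$. Let $T_j$ be the sequence $Q,A_{j+1},\dots,A_m,P_j$. The padding is chosen so that all boxes of $T_j$ cost $b$ with probability exactly
\[
q\cdot\eta^{2(m-j)}\cdot v_j\eta^{2j}=\varepsilon_j .
\]
For $1\le j\le m$ and $0\le k\le K+1$, the order $\pi_{j,k}$ is
\[
A_1,\dots,A_j,\qquad (P_i)_{i\ne j},\qquad x_0,\dots,x_{k-1},\qquad T_j,\qquad x_k,\dots,x_K .
\]
We begin with the benchmark.

\begin{lemma}\label{lem:hard-opt}
For $k\le K$, $\opt(\pi_{j,k})\le1+o(1)+\varepsilon_jx_k$. Moreover, $\opt(\pi_{j,K+1})\le c_j+\eta R$.
\end{lemma}
\begin{proof}
For $k\le K$, buy the first box of $T_j$ that costs less than $b$, and buy $x_k$ if there is none. The expected cost is at most $1+qR/\eta+\varepsilon_jx_k$, and $qR/\eta=o(1)$. For $k=K+1$, buy $A_j$ if it costs $c_j$, and buy $x_0$ otherwise. The expected cost is at most $c_j+\eta^2x_0=c_j+\eta R$.
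\end{proof}

Consider a $\Gamma$ order-competitive algorithm. We may assume $\Gamma\le R$. Let $u_j$ be the probability that it rejects $A_1,\dots,A_j$ when these boxes arrive first, with $u_0=1=v_0$. The next lemma shows that the algorithm cannot be too patient with the offers.

\begin{lemma}\label{lem:hard-u}
For large $b$, we have $u_j\le v_j+(m+3)\eta$ for all $1\le j\le m$.
\end{lemma}
\begin{proof}
Fix $j$, and let $a_k$ be the probability of buying $x_k$ in the order $\pi_{j,K+1}$. We include in $a_0$ the probability of buying a padding box $P_i$ with $i\ne j$; such a box costs at least $x_0$. For $1\le k\le K$, the orders $\pi_{j,k}$ and $\pi_{j,K+1}$ agree up to $x_{k-1}$. Lemma~\ref{lem:hard-opt} therefore gives
\[
S_k:=\sum_{i<k}a_ix_i\le R(2+\varepsilon_jx_k).
\]
Summing by parts,
\[
\sum_{i<K}a_i=\frac{S_K}{x_K}+\sum_{k=1}^KS_k\left(\frac1{x_{k-1}}-\frac1{x_k}\right)
\le\frac{2R}{x_0}+R\varepsilon_j(1+\eta K)\le\frac{v_j}{2}+3\eta .
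\]
The last step holds for large $b$, since $2R/x_0=2\eta$ and $\eta/\ln(1+\eta)\le1+\eta$.

So in the order $\pi_{j,K+1}$, the algorithm reaches $x_K$ with probability at least $u_j-v_j/2-3\eta$. It then either buys $x_K$ or must buy from $T_j$, and its conditional expected cost is at least $\min\{x_K,\varepsilon_jb\}=6R^2v_j$. By Lemma~\ref{lem:hard-opt},
\[
6R^2v_j\,(u_j-v_j/2-3\eta)\le R\,(3Rv_j^2+\eta R).
\]
This gives $u_j\le v_j+3\eta+\eta/(6v_j)$, and the lemma follows from $v_j\ge1/(m+1)$.
\end{proof}

Finally, consider $\pi_{m,0}$, for which $\opt\le1+o(1)$. The algorithm buys $A_j$ with probability $u_{j-1}-u_j$. As $c_{m+1}=0$, its expected cost is at least
\[
\sum_{j=1}^m(u_{j-1}-u_j)c_j=c_1-\sum_{j=1}^mu_j(c_j-c_{j+1}).
\]
The $c_j$ are decreasing and at most $3R$, so Lemma~\ref{lem:hard-u} yields
\[
(1+o(1))\Gamma\ge\sum_{j=1}^m(v_{j-1}-v_j)c_j-3(m+3)\eta R
=\left(\frac{m(2m+1)}{2(m+1)^2}-3(m+3)\eta\right)R .
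\]
Letting $b\to\infty$, then $\eta\to0$, and then $m\to\infty$ proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:matroid-lower}}

Let $m=\lfloor b^{1/3}\rfloor$. The graph has a root and vertices $y_1,\dots,y_m,z_1,\dots,z_m$. Each non-root vertex is joined to the root by a \emph{safe} edge and by a \emph{risky} edge. There is also a \emph{cross} edge $y_iz_j$ for every pair $(i,j)$.

In the \emph{normal} outcome, which has probability $1/2$, safe edges cost $m$, risky edges cost $1$, and cross edges cost $b$. For each pair $(i,j)$, there is an outcome of probability $1/(2m^2)$ that differs from the normal one in three edges: the risky edges of $y_i$ and $z_j$ cost $b$, and $y_iz_j$ costs $1$.

For $1\le k\le m$, the order $\pi_k$ has four stages:
\begin{enumerate}
\item the safe edges of $y_1,\dots,y_m$;
\item the cross edges $y_iz_j$ with $i\ne k$;
\item the safe edges of $z_1,\dots,z_m$;
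\item all remaining edges.
\end{enumerate}
An order-aware algorithm can take the safe edge of $y_k$, all edges of cost $1$, and the safe edge of $z_j$ if some $y_iz_j$ in the second stage costs $1$, skipping any edge that closes a cycle. This gives a spanning tree in every outcome, so $\opt(\pi_k)\le4m$.

Now fix the random choices of an order-unaware algorithm. Let $I$ be the set of indices $i$ for which it buys the safe edge of $y_i$. This set depends neither on $k$ nor on the outcome. For $k\notin I$, let $J$ be the set of indices $j$ for which it buys the safe edge of $z_j$ in $\pi_k$ when every edge of the second stage costs $b$. In the normal outcome, the algorithm pays at least $m|J|$. In the outcome $(k,j)$ with $j\notin J$, it rejects the safe edges of both $y_k$ and $z_j$. All other edges leaving $\{y_k,z_j\}$ cost $b$, and it must buy one of them. Its expected cost in $\pi_k$ is thus at least
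\[
\frac{m|J|}{2}+\frac{(m-|J|)\,b}{2m^2}\ge\frac{m^2}{2}.
\]
Averaged over a uniformly random $k$, its expected cost is at least
\[
\max\left\{m|I|,\ \left(1-\frac{|I|}{m}\right)\frac{m^2}{2}\right\}\ge\frac{m^2}{3}.
\]
The same bound holds after averaging over the random choices. Hence some $\pi_k$ has $\alg/\opt\ge m/12$.\qed

\begin{thebibliography}{99}

\bibitem{AW26}
S.~Abdallah and D.~Wajc.
Price of ignorance in pairwise-independent prophet inequalities.
arXiv:2612.01408, 2026.

\bibitem{ABF26}
Y.~Azar, I.~Biran, and A.~Fiat.
Multi choice min prophet.
arXiv:2607.05085, 2026.

\bibitem{CST24}
L.~Chen, N.~Sun, and Z.~G. Tang.
Setting targets is all you need: Improved order competitive ratio for online selection.
In \emph{EC}, 2024.

\bibitem{EHLM17}
H.~Esfandiari, M.~Hajiaghayi, V.~Liaghat, and M.~Monemizadeh.
Prophet secretary.
\emph{SIAM Journal on Discrete Mathematics}, 31(3), 2017.

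\bibitem{Exact26}
Exact tight competitive ratio for the bounded-cost minimization prophet inequality.
Preprint, arXiv:2612.41760.

\bibitem{EFGT23}
T.~Ezra, M.~Feldman, N.~Gravin, and Z.~G. Tang.
``Who is next in line?'' On the significance of knowing the arrival order in Bayesian online settings.
In \emph{SODA}, 2023.

\bibitem{EG23}
T.~Ezra and T.~Garbuz.
The importance of knowing the arrival order in combinatorial Bayesian settings.
In \emph{WINE}, 2023.

\bibitem{FSZ16}
M.~Feldman, O.~Svensson, and R.~Zenklusen.
Online contention resolution schemes.
In \emph{SODA}, 2016.

\bibitem{KW12}
R.~Kleinberg and S.~M. Weinberg.
Matroid prophet inequalities.
In \emph{STOC}, 2012.

\bibitem{KS78}
U.~Krengel and L.~Sucheston.
On semiamarts, amarts, and processes with finite value.
In \emph{Probability on Banach Spaces}, 1978.

\bibitem{LW26}
H.~Li and X.~Wu.
Minimization prophet inequality with bounded costs.
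arXiv:2609.06464, 2026.

\bibitem{LM24}
V.~Livanos and R.~Mehta.
Minimization is harder in the prophet world.
In \emph{SODA}, 2024.

\bibitem{PPSW21}
C.~Papadimitriou, T.~Pollner, A.~Saberi, and D.~Wajc.
Online stochastic max-weight bipartite matching: Beyond prophet inequalities.
In \emph{EC}, 2021.

\bibitem{STW25}
E.~Sun, Z.~G. Tang, and Y.~Wang.
Online stochastic matching with unknown arrival order: Beating $0.5$ against the online optimum.
arXiv:2503.19456, 2025.

\end{thebibliography}

\end{document}
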